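\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{known}{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\lm}[1]{\log\frac{\|\sigma\cdot #1\|_0^2}{\|#1\|_0^2}}

\begin{document}
\title[Schubert Discriminants]{Schubert Discriminants, K\"ahler Energies, and Stability of the Dual Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
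\subjclass[2020]{53C55, 14M15, 14L24}
\keywords{Discriminants, Schubert varieties, Donaldson functionals, projective duality.}

\begin{abstract}
Let $X\subset\PP^N$ be an irreducible variety, possibly singular. We show that on the Bergman metrics every Donaldson functional built from the Chern classes of $X$ and the hyperplane class is exactly a linear combination of logarithmic Mahler measures of polynomials attached to $X$. These polynomials are indexed by Schubert varieties. The Mahler measure cannot be replaced by a norm satisfying the triangle inequality. As an application, the dual variety of a polarized manifold with constant scalar curvature and finite automorphism group is stable in all sufficiently high embeddings. When there are automorphisms, a character is the only obstruction to polystability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^N=\PP(V)$ be an irreducible variety of dimension $n$ and degree $d$, where $1\le n<N$. Put $G=SL(V)$ and $K=SU(V)$. Pulling back the Fubini--Study form by $\sigma\in G$ gives the \emph{Bergman metrics} on $X$, so an energy functional of K\"ahler geometry restricts to a function on $G$. Sometimes this function is governed by a polynomial. Tian \cite{T94} found this for the K-energy of a hypersurface. Zhang \cite{Z} and Paul \cite{P04} showed that the Aubin energy is the log norm of the Chow form $R_X$. Our starting point is the corresponding result for the dual variety $X^\vee$.

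\begin{known}[Paul {\cite[Theorem 2.1]{P08}}]
Assume that $X$ is smooth and linearly normal, and that $X^\vee$ is a hypersurface with equation $\Delta_X$. Then the Donaldson functional of $\mathrm{Ch}_{n+1}$ of the Koszul complex of the jet bundle $J_1(\mathcal O_X(1))$ equals $\log(\|\sigma\cdot\Delta_X\|^2/\|\Delta_X\|^2)$ for a suitable continuous norm.
\end{known}

A continuous norm is a Hermitian norm multiplied by a positive continuous function on the projectivization. Paul conjectured in \cite{P08}, and proved in \cite{P12}, that the K-energy of a smooth linearly normal variety is a difference of two such expressions. Kapadia \cite{Ka} and Paul \cite{P21} identified the norms as Mahler measures. Westrich \cite{W} treated the higher K-energies, under a nonvanishing hypothesis. These results concern smooth varieties and classes which are linear in the Chern classes of $X$. Products of first Chern classes are accessible through Deligne pairings \cite{Z,BHJ2}. Paul and Sergiou \cite{PSe} treat the top Chern class of a globally generated bundle of rank $n+1$, under a birationality assumption and conditions on the metrics. They suggest that most energy functionals should have logarithmic singularities on $G$. This leads to the following problem.

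\begin{center}
\emph{Find the polynomials behind every characteristic class, on every variety.}
\end{center}

We solve this problem, and then use the solution to decide when $\Delta_X$ is stable for manifolds of constant scalar curvature.

Several ideas in the proofs are borrowed. Comparing the complex Hessians of two functions on $G$ is Tian's method \cite{T94}. Averaging a cycle over the unitary group is Crofton's device, familiar from the theory of heights \cite{BoGS}. Our polynomials are relatives of the associated hypersurfaces of \cite{GKZ} and the Chow--Lam forms of \cite{PrS}. Invariant forms on a flag manifold need not be closed (compare \cite{Ta}), and this would normally leave an error term. We show that they become closed on the Gauss lift of any variety, so that the error vanishes. The stability argument follows the perturbation scheme of Donaldson \cite{D01}, with ideas of Phong and Sturm \cite{PS} and Mabuchi \cite{Ma}. Its new ingredient is a formula for the Hessian of the discriminant energy.

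\section{Statement of Results}

Let $F$ be the manifold of flags $\ell\subset T\subset V$ with $\dim\ell=1$ and $\dim T=n+1$. It carries the homogeneous Hermitian bundles
\[
L=\ell^\vee,\qquad \cT=\Hom(\ell,T/\ell),\qquad J=T^\vee .
\]
The \emph{Gauss lift} $\gamma:X_{\rm reg}\to F$ sends a point to the flag formed by that point and its embedded tangent space. It pulls these bundles back to $\mathcal O_X(1)$, $T^{1,0}X$ and $J_1(\mathcal O_X(1))$.

Let $\Phi$ be a real polynomial of weighted degree $n+1$ in $x=c_1(L)$, the $c_i(\cT)$ and the $c_i(J)$. It determines a class $[\Phi]\in H^{2n+2}(F,\mathbb R)$, and every class arises in this way. It also determines a Donaldson functional $D_\Phi$ on $G$ (section 3).

The Schubert varieties $\Omega\subset F$ of codimension $n+1$ give a basis of $H^{2n+2}(F,\mathbb Z)$. To each we attach a polynomial $\Delta_\Omega\in\C[G]$, the \emph{Schubert discriminant} of $X$. It expresses the condition that the translate of the Gauss lift by $g$ meets $\Omega$ (section 4). For $P\in\C[G]$ put
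\[
(\sigma\cdot P)(g)=P(g\sigma),\qquad \|P\|_0=\exp\int_K\log|P(u)|\,du .
\]
Thus $\|\ \|_0$ is the Mahler measure.

\begin{theorem}\label{main}
Let $X\subset\PP^N$ be any irreducible variety, let $\Phi$ be as above, and write $[\Phi]=\sum_\Omega r_\Omega[\Omega]$. Then for all $\sigma\in G$
\begin{equation}\label{formula}
D_\Phi(\sigma)=\sum_\Omega r_\Omega\,\lm{\Delta_\Omega}.
\end{equation}
\end{theorem}

The classical polynomials are special cases. For $1\le j\le n+1$ the class
\[
\Phi_j=x^j\,c_{n+1-j}(\cT^\vee\otimes L)
\]
is a Schubert class. Its discriminant $\Delta_j$ cuts out the \emph{$j$-th associated hypersurface}, the closure of the set of codimension $j$ linear spaces meeting $X_{\rm reg}$ non-transversally. In particular $\Delta_{n+1}=R_X$ and $\Delta_1=\Delta_X$, where $\Delta_X=1$ if $X^\vee$ is not a hypersurface.

\begin{corollary}\label{cor1}
For every irreducible $X$ we have
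\begin{align}
D_{c_{n+1}(J)}(\sigma)&=\lm{\Delta_X},\label{dual}\\
d\,\nu_\om(\sigma)&=\lm{\Delta_n}-\Big(n-\frac{\mu}{n+1}\Big)\lm{R_X}.\label{kenergy}
\end{align}
Here $\nu_\om$ is the K-energy and $\mu$ the mean scalar curvature, both computed on $X_{\rm reg}$.
\end{corollary}

Formula \eqref{dual} is the main theorem of \cite{P08} with its three hypotheses removed. Formula \eqref{kenergy} extends \cite{P12} to singular varieties. Theorem \ref{main} also covers the Chen--Tian energies \cite{CT}, which come from $c_1(\cT)^{i+1}x^{n-i}$ and $x^{n+1}$, and all products of higher Chern classes.

A vector is \emph{semistable} if its orbit closure avoids $0$, \emph{polystable} if its orbit is closed, and \emph{stable} if in addition its stabilizer is finite. For a one parameter subgroup $\lambda$, the weight $w_\lambda(P)$ is the integer for which $t^{-w_\lambda(P)}\lambda(t)\cdot P$ has a nonzero limit as $t\to0$.

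\begin{corollary}\label{cor2}
There is a constant $c$ such that, as $t\to0$,
\[
D_\Phi(\lambda(t))=\sum_\Omega r_\Omega\,w_\lambda(\Delta_\Omega)\log|t|^2+c+o(1).
\]
If the $r_\Omega$ are nonnegative integers, then $D_\Phi$ is convex on $K\backslash G$. In that case it is bounded below (respectively proper) if and only if $\prod\Delta_\Omega^{r_\Omega}$ is semistable (respectively stable).
\end{corollary}

One would like to have true norms in \eqref{formula}. This is impossible, even if other representations are allowed.

\begin{theorem}\label{nonorm}
Let $X\subset\PP^4$ be the rational normal quartic. Neither $D_{c_2(J)}$ nor $\nu_\om$ has the form $\kappa_0+\sum_{i=1}^m\kappa_i\log\|\sigma\cdot v_i\|_i$, where the $\kappa_i$ are real, the $v_i$ are nonzero vectors in finite dimensional rational $G$-modules, and the norms $\|\ \|_i$ satisfy the triangle inequality.
\end{theorem}

So the weak meaning of ``norm'' is unavoidable, both in the main theorem and in Conjecture 1 of \cite{P08}.

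Now let $(X,L)$ be a polarized manifold. Embed $X$ in $\PP(V_k)$, where $V_k=H^0(X,L^k)^\vee$, and let $\Delta_{j,k}$ be the polynomial $\Delta_j$ of this embedding.

\begin{theorem}\label{stab}
Fix $1\le j\le n+1$.
\begin{enumerate}
\item[a)] Assume that $c_1(L)$ contains a K\"ahler metric of constant scalar curvature. Then the following holds for all large $k$. If the identity component of the stabilizer of $X$ in $SL(V_k)$ fixes $\Delta_{j,k}$, then $\Delta_{j,k}$ is polystable. Otherwise it is not semistable. If $\mathrm{Aut}(X,L)/\C^*$ is finite, then $\Delta_{j,k}$ is stable.
\item[b)] If $\Delta_{j,k}$ is semistable for all large $k$, then $(X,L)$ is K-semistable.
\end{enumerate}
\end{theorem}

The case $j=1$ concerns the dual variety. For the Chow form, $j=n+1$, part a) is due to Donaldson \cite{D01} and Mabuchi \cite{Ma}, and part b) is well known. The second alternative in a) does occur for Chow forms \cite{OSY}.

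Sections 3 and 4 define the two sides of \eqref{formula}. Section 5 studies invariant forms along Gauss lifts, and section 6 proves Theorem \ref{main} and its corollaries. Theorems \ref{nonorm} and \ref{stab} are proved in sections 7 and 8.

\section{Preliminaries on Bott--Chern Forms and Energies}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Let $Y$ be a compact complex $n$-fold with a finite list of holomorphic bundles, and let $\Phi$ be a polynomial of degree $n+1$ in their Chern classes. For a path of Hermitian metrics $H_t$ let $\Theta_t$ be $\frac{\sqrt{-1}}{2\pi}$ times the curvature, and let $U_t=-H_t^{-1}\dot H_t$. The \emph{Donaldson functional} is
\[
D_\Phi(H_0,H_1)=\int_0^1\!\!\int_Y\frac{\partial}{\partial\tau}\Big|_{\tau=0}\Phi(\Theta_t+\tau U_t)\,dt .
\]
It is independent of the path. Suppose that $H(b)$ depends smoothly on a point $b$ of a complex manifold $S$, and let $\Theta$ be the normalized curvature on $S\times Y$. Then
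\begin{equation}\label{bc}
dd^cD_\Phi(H_0,H(b))=\pr_*\Phi(\Theta),
\end{equation}
where $\pr$ is the projection to $S$. For these facts see \cite{D85,BGS} and \cite[Proposition 1.4]{T00}.

For $X\subset\PP^N$, let $Y$ be a resolution of the closure of $\gamma(X_{\rm reg})$. We keep the name $\gamma$ for the map $Y\to F$. If $X$ is smooth, take $Y=X$. Define
\[
\Psi:G\times Y\to F,\qquad \Psi(\sigma,y)=\sigma\gamma(y).
\]
This is a submersion. For a homogeneous bundle $E$, the action identifies $\Psi^*E$ with the pullback of $\gamma^*E$ from $Y$. The invariant metrics on $L,\cT,J$ therefore give metrics $H(\sigma)$ on $Y$, with $H(u\sigma)=H(\sigma)$ for $u\in K$. We set
\[
D_\Phi(\sigma)=D_\Phi(H(e),H(\sigma)).
\]
Let $h_0$ be the Fubini--Study metric on $\mathcal O_X(1)$ and $\om$ its curvature form. Over $X_{\rm reg}$ the metrics $H(\sigma)$ on $L$ and $\cT$ are $h_0e^{-\vp}$ and, up to a constant factor, $\om_\vp=\om+dd^c\vp$. Here $\vp=\vp_\sigma=\log(|\sigma z|^2/|z|^2)$. For smooth $X$, and $\Phi$ a polynomial in $x$ and the $c_i(\cT)$, the same recipe defines $D_\Phi(\vp)$ for every K\"ahler potential.

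We normalize $\Scal(\om)\,\om^n=n\Ric(\om)\wedge\om^{n-1}$. On $\cT$ we have $(\tr U)\,\om_\vp^n=-n\,dd^c\dot\vp\wedge\om_\vp^{n-1}$, which integrates to zero on $Y$. Hence
\begin{equation}\label{var}
\dot D_{x^{n+1}}=(n+1)\int\dot\vp\,\om_\vp^n,\qquad
\dot D_{x^nc_1(\cT)}=\int\dot\vp\,\Scal(\om_\vp)\,\om_\vp^n .
\end{equation}
The K-energy is defined by $\nu_\om(0)=0$ and $d\,\dot\nu_\om=-\int\dot\vp\,(\Scal-\mu)\,\om_\vp^n$. When $X$ is singular we integrate over $X_{\rm reg}$ along paths in $G$. Thus
\begin{equation}\label{mab}
d\,\nu_\om=-D_{x^nc_1(\cT)}+\frac{\mu}{n+1}D_{x^{n+1}} .
\end{equation}

\section{The Polynomials $\Delta_\Omega$}

Fix a Borel subgroup $B\subset G$, and let $\Omega\subset F$ be a $B$-stable Schubert variety of codimension $n+1$. The incidence variety
\[
I_\Omega=\Psi^{-1}(\Omega)\subset G\times Y
\]
is a fiber bundle over $Y$. It is irreducible of dimension $\dim G-1$. So the cycle $\pr_*[I_\Omega]$ is an effective divisor on $G$, which is zero if $\pr$ lowers the dimension. It does not depend on the resolution $Y$. The ring $\C[G]$ is factorial and its units are constant. We may therefore define $\Delta_\Omega\neq0$, up to scale, by
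\[
\operatorname{div}\Delta_\Omega=\pr_*[I_\Omega].
\]
The Schubert discriminant of $\sigma X$ is $\sigma\cdot\Delta_\Omega$.

\begin{lemma}\label{cont}
$\Delta_\Omega$ lies in a finite dimensional $G$-submodule $E\subset\C[G]$ such that $\|\ \|_0$ is positive and continuous on $E\setminus\{0\}$. The same is true of products of the $\Delta_\Omega$.
\end{lemma}

\begin{proof}
The divisor is invariant under left translation by $B$. Hence $\Delta_\Omega(bg)=\chi(b)\Delta_\Omega(g)$ for a character $\chi$, and products obey a rule of the same kind. Let $E$ consist of all regular functions with this rule. It is the space of sections of a line bundle on $B\backslash G$. For $P\in E$, the restriction of $|P|$ to $K$ is the pointwise length of that section in an invariant metric. So $\log|P|$ is locally plurisubharmonic up to a fixed smooth function, and it is integrable when $P\ne0$. If $P_i\to P\neq0$, then $\log|P_i|\to\log|P|$ in $L^1$ by the compactness theorem for plurisubharmonic functions.
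\end{proof}

For a subspace $\Lambda\subset V$ of codimension $j\le n+1$, consider the Schubert variety
\[
\Omega(\Lambda)=\{\ell\subset\Lambda,\ T+\Lambda\ne V\}.
\]
The first condition has class $x^j$. On its locus, the second says that $j$ sections of $(T/\ell)^\vee=\cT^\vee\otimes L$ are dependent. Hence $[\Omega(\Lambda)]=[\Phi_j]$. The discriminant $\Delta_j(g)$ is a function of the $j$ linear forms defining $g^{-1}\Lambda$. It is a power of the equation of the $j$-th associated variety if that variety has codimension one, and is constant otherwise. The exponent is one for $j=n+1$, and also for $j=1$ by the biduality theorem \cite[Chapters 1 and 3]{GKZ}.

\section{Invariant Forms on Gauss Lifts}

At a point of $F$ split $V=V_0\oplus V_1\oplus V_2$ orthogonally, with $V_0=\ell$ and $V_0\oplus V_1=T$. The holomorphic cotangent space is spanned by the entries of three matrices of one forms,
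\[
\theta\in\Hom(V_0,V_1),\qquad \eta\in\Hom(V_0,V_2),\qquad C\in\Hom(V_1,V_2).
\]
Parametrize a submanifold of $\PP(V)$ by $z(w)\in V$, so that at the given point $z$ is a unit vector and the $e_a=\partial_az$ form an orthonormal basis of $V_1$. The second fundamental form $\II(e_a,e_b)$ is the $V_2$ component of $\partial_a\partial_bz$. On the Gauss lift
\begin{equation}\label{gauss}
\theta=\sum_a e_a\,dw^a,\qquad\eta=0,\qquad Ce_a=\sum_b\II(e_a,e_b)\,dw^b .
\end{equation}
Since $\II$ is symmetric, $C\wedge\theta=0$ there.

\begin{proposition}\label{closed}
Let $\beta$ be a $K$-invariant $(n,n)$ form on $F$, not necessarily closed. Then $\int_Y(\sigma\gamma)^*\beta$ is independent of $\sigma\in G$.
\end{proposition}

\begin{proof}
Scalars act trivially on $F$, so at a point $\beta$ is invariant under $U(V_0)\times U(V_1)\times U(V_2)$. Apply the first fundamental theorem of invariant theory for the general linear groups. It shows that $\beta$ is a polynomial in traces of closed words in $\theta,\eta,C$ and their adjoints.

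Restrict to a Gauss lift. Words containing $\eta$ or $\eta^*$ vanish. Any other cyclic word that visits both $V_0$ and $V_2$ contains $C\wedge\theta$, and vanishes too. There remain $\tr(\theta^*\wedge\theta)^m$ and $\tr(C^*\wedge C)^m$. When $\eta=0$ these are constant multiples of $c_1(L)^m$ and of the Chern character form $\mathrm{ch}_m(J)$.

So there is a polynomial $\beta'$ in the Chern forms of $L$ and $J$ which agrees with $\beta$ on every Gauss lift. On a dense open set $\sigma\gamma$ is the Gauss lift of $\sigma X$. Hence $\int_Y(\sigma\gamma)^*\beta=\int_Y(\sigma\gamma)^*\beta'$. This is constant because $\beta'$ is closed and $G$ is connected.
\end{proof}

\section{Proof of the Main Theorem}

For each $\Omega$ define
\[
f_\Omega(\sigma)=\log\|\sigma\cdot\Delta_\Omega\|_0^2,\qquad\alpha_\Omega=\int_K[u^{-1}\Omega]\,du .
\]
The function $f_\Omega$ is continuous by Lemma \ref{cont}, and is invariant under left translation by $K$. The current $\alpha_\Omega$ is closed, positive and $K$-invariant. Since $K$ is transitive on $F$, it is a smooth form. Its class is $[\Omega]$.

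\begin{lemma}\label{crofton}
$dd^cf_\Omega=\pr_*\Psi^*\alpha_\Omega$.
\end{lemma}

\begin{proof}
Since $\Psi$ is a submersion, $\Psi^*[\Omega]=[I_\Omega]$. The Poincar\'e--Lelong formula gives $dd^c\log|\Delta_\Omega|^2=\pr_*\Psi^*[\Omega]$. Translating by $u\in K$ gives
\[
dd^c\log|\Delta_\Omega(u\sigma)|^2=\pr_*\Psi^*[u^{-1}\Omega].
\]
Pullback by a submersion and direct image by a proper map are continuous operations on currents. We may therefore integrate in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi(\Theta)$ be the Chern--Weil form on $F$ given by the invariant metrics. It is cohomologous to $\sum r_\Omega\alpha_\Omega$. The $\partial\bar\partial$-lemma gives an $(n,n)$ form $\beta$ with
\[
\sum r_\Omega\alpha_\Omega-\Phi(\Theta)=dd^c\beta ,
\]
and after averaging we may assume that $\beta$ is $K$-invariant. Put $f=\sum r_\Omega f_\Omega-D_\Phi$. By Lemma \ref{crofton}, formula \eqref{bc} and Proposition \ref{closed},
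\[
dd^cf=dd^c\big(\pr_*\Psi^*\beta\big)=0 .
\]
Thus $\partial f$ is a closed holomorphic one form on $G$. It is invariant under left translation by $K$, hence by $G$, by the identity principle. A closed left invariant one form vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$. So $f$ is constant, and evaluation at $e$ gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of the corollaries]
We have $[c_{n+1}(J)]=[\Phi_1]$, which gives \eqref{dual}. The Borel--Serre identity
\[
\sum_i(-1)^i\,\mathrm{ch}_{n+1}\big({\textstyle\bigwedge^i}J^\vee\otimes L^m\big)=c_{n+1}(J)
\]
holds at the level of invariant polynomials. It identifies the left side of \eqref{dual} with the functional of the Koszul complex in \cite{P08}, up to sign and normalization conventions. Formula \eqref{kenergy} follows from \eqref{mab} and $\Phi_n=nx^{n+1}-x^nc_1(\cT)$.

The expansion in Corollary \ref{cor2} follows from the continuity and homogeneity of $\|\ \|_0$. These properties also make $\|\ \|_0$ comparable with a Hermitian norm. Together with its multiplicativity, this gives the stability criteria. Finally, let $A$ be traceless and Hermitian. By Lemma \ref{crofton}, $f_\Omega(e^{\zeta A}\sigma)$ is subharmonic in $\zeta\in\C$. It depends only on $\operatorname{Re}\zeta$, so it is convex.
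\end{proof}

\section{Curves, and the Rational Normal Quartic}

Let $X$ be a smooth curve. Differentiation shows that the Liouville energy
\[
\mathcal L(\vp)=\int_X\log\frac{\om_\vp}{\om}\,\big(\Ric(\om)+\Ric(\om_\vp)\big)
\]
equals $-D_{c_1(\cT)^2}$. In cohomology $c_1(\cT)^2=(c_1(J)^2-c_2(J))-3c_2(J)$. The first term is the class of the flags with $T$ meeting a fixed subspace of codimension three. Its discriminant is the Chow form $R_{\rm tan}$ of the cycle swept out by the tangent lines. Therefore
\[
\mathcal L(\vp_\sigma)=3\,\lm{\Delta_X}-\lm{R_{\rm tan}} .
\]
For $N=2$ the last term is absent. This extends the study of plane curves in \cite{P08} to all smooth curves.

\begin{proof}[Proof of Theorem \ref{nonorm}]
Parametrize $X$ by $[1:z:z^2:z^3:z^4]$, and take
\[
\lambda(t)=\operatorname{diag}(t^{-1},t^{-1},t^2,t^2,t^{-2}),\qquad 0<t<1 .
\]
For a nonzero vector $v$ in a rational module, $\lambda(t)v=t^w(v_0+O(t))$ with $v_0\ne0$. A true norm is Lipschitz. So any expression of the form in the theorem equals
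\begin{equation}\label{lip}
c_1\log t+c_2+O(t)
\end{equation}
along $\lambda$. We show that both energies violate \eqref{lip}.

Put $\epsilon=t^{1/2}$, $s=|z|^2$, and $(b_0,\dots,b_4)=(1,\epsilon,\epsilon^{14},\epsilon^{15},1)$. Then
\[
\lambda(t)=\operatorname{diag}(\sqrt{b_i})\cdot\operatorname{diag}(t^{-1-i/4}).
\]
The second factor preserves $X$, so it multiplies $R_X$ and $\Delta_X$ by powers of $t$. Scalar matrices add constants to the potential. Hence, up to multiples of $\log t$, the energies $D_{\Phi_2}$ and $D_{\Phi_1}$ at $\lambda(t)$ equal their values $\mathcal R(\epsilon)$ and $\mathcal D(\epsilon)$ at the metric with local potential $\psi=\log\sum b_is^i$. By \eqref{var},
\[
\mathcal R'=2\int\dot\psi\,dd^c\psi,\qquad\mathcal D'=\int\dot\psi\,dd^c\log Q,\qquad Q=\sum_{i<l}(l-i)^2b_ib_l\,s^{i+l-1}.
\]
Here $\dot\psi=\partial\psi/\partial\epsilon$. The form $dd^c\log Q=2\om_\psi-\Ric(\om_\psi)$ is nonnegative and has mass $6$.

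As $\epsilon\to0$, the function $\dot\psi\ge0$ tends uniformly on $\PP^1$ to $s/(1+s^4)$, and $dd^c\psi$ tends to $dd^c\log(1+s^4)$. So $\mathcal R'$ has a positive limit. On compact subsets of $\C^*$ we have $Q\to16s^3$ smoothly. The mass of $dd^c\log Q$ therefore concentrates at $0$ and $\infty$, where $s/(1+s^4)$ vanishes. So $\mathcal D'\to0$. By \eqref{kenergy}, $4\nu_\om=D_{\Phi_1}-\frac34D_{\Phi_2}$. Hence
\[
\nu_\om(\lambda(t))=c_1\log t+c_2-(c_3+o(1))\,t^{1/2},\qquad c_3>0,
\]
which contradicts \eqref{lip}.

Next put $s=\epsilon^{1/3}r$. Then $Q/\epsilon\to1+16r^3$ smoothly on bounded sets. So the mass of $dd^c\log Q$ on the annulus $1\le r\le2$ has a positive limit. On this annulus $\dot\psi\ge\epsilon^{1/3}/2$ for small $\epsilon$. Thus $\mathcal D'\ge c\,\epsilon^{1/3}$ with $c>0$, and
\[
\mathcal D(\epsilon)-\mathcal D(0^+)\ge\tfrac34c\,t^{2/3}.
\]
This also contradicts \eqref{lip}.
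\end{proof}

\section{Stability of the Associated Hypersurfaces}

In this section $X$ is smooth, $j$ is fixed, and $p=n+1-j$. For a Hermitian matrix $A$ we write $\|A\|$ for the operator norm and $u_A=\langle Az,z\rangle/|z|^2$.

\subsection{The second variation}
At a point $[z]\in X$ with $|z|=1$, let $v\in V_2$ be the normal component of $Az$. Let $a$ be a standard complex Gaussian vector in $V_2^\vee$. Let $S$ be an independent, uniformly distributed, $p$ dimensional subspace of $V_1$. Let $P(a,S)$ be the determinant of the quadratic form $a\circ\II$ in an orthonormal basis of $S$, with $P=1$ if $p=0$.

\begin{proposition}\label{hess}
There is $\kappa>0$, depending only on $n$ and $j$, such that for traceless Hermitian $A$
\[
\frac{d^2}{dt^2}\Big|_{t=0}\log\|e^{tA}\cdot\Delta_j\|_0^2=\kappa\int_X\mathbb E\,|a(v)P|^2\,\om^n\ \ge\ \kappa\int_X|v|^2\,\mathbb E|P|^2\,\om^n .
\]
\end{proposition}

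\begin{proof}
Let $\alpha$ be the average of the currents $[\Omega(\Lambda)]$. By Lemma \ref{crofton} we must compute the pullback of $\alpha$ under $(\zeta,y)\mapsto e^{\zeta A}\gamma(y)$ at $\zeta=0$. Under this map \eqref{gauss} holds modulo $d\zeta$, and $\eta=v\,d\zeta$.

The form $\alpha$ is the fiber integral of the invariant volume form of the Grassmannian along
\[
\{(\ell,T,\Lambda):(\ell,T)\in\Omega(\Lambda)\}\longrightarrow F .
\]
At smooth points, the projections to $F$ and to the Grassmannian are submersions, by homogeneity. Hence at a fixed flag $\alpha$ is an integral over $\Lambda$ of the positive forms associated with $\Xi_\Lambda\wedge\overline\Xi_\Lambda$. Here $\Xi_\Lambda$ is the wedge product of an orthonormal basis of the conormal space of $\Omega(\Lambda)$. The measure is positive and invariant under the unitary stabilizer of the flag.

For general $\Lambda$ in the fiber, $T+\Lambda$ is the kernel of a unit covector $a\in V_2^\vee$, and $T\cap\Lambda=\ell\oplus S$ with $S\subset V_1$ of dimension $p$. Extend $a$ to a basis $a,a_2,\dots,a_j$ of the annihilator of $\Lambda$. The conormal space is spanned by
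\[
a(\eta),\qquad a_i(\theta+\eta)\quad(2\le i\le j),\qquad a(Ce)\quad(e\in S).
\]
The first form pulls back to $a(v)\,d\zeta$, so the $d\zeta$ terms in the others may be dropped. The restrictions of the $a_i$ to $V_1$ are a basis of the annihilator of $S$. So $\Xi_\Lambda$ pulls back to
\[
a(v)\,P(a,S)\,d\zeta\wedge dw^1\wedge\dots\wedge dw^n
\]
times a nonzero factor whose modulus depends only on the flag and $\Lambda$.

The group $U(V_1)\times U(V_2)$ is transitive on the pairs $([a],S)$, so the resulting measure on these pairs is a multiple of the uniform one. The integrand is homogeneous in $a$, so we may use a Gaussian instead. This proves the equality, with $\kappa$ possibly depending on $N$.

Now let $V'\subset V$ have dimension at least $n+2$. A uniformly distributed $\Lambda$ meets $V'$ in a uniformly distributed subspace. Hence $\alpha$ restricts to the corresponding form for $V'$. If $v$ and $\II$ take values in $V'$, the Gaussian expectation is also the same for $V$ and $V'$. So $\kappa$ is independent of $N$.

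For the inequality, choose unitary coordinates on $V_2^\vee$ whose first member is $a(v)/|v|$. Monomials in these coordinates are orthogonal, and the monomial with multi-index $I$ has mean square $I!$. So multiplication by a coordinate does not decrease the mean square of a polynomial.
\end{proof}

\subsection{Approximate critical points}
We begin the proof of Theorem \ref{stab} a). The stabilizer of $X$ acts on $\Delta_{j,k}$ by a character. If the character is nontrivial on the identity component, then $0$ is in the orbit closure. Let $\mathcal S$ be the set of the remaining $k$. We may assume that $\mathcal S$ is infinite, and we take $k\in\mathcal S$ large. Constants $c,C>0$ are independent of $k$.

Let $h_0$ be a metric on $L$ whose curvature $\om_0$ has constant scalar curvature. Let $\cK$ be the identity component of the compact group of automorphisms of $(X,L,h_0)$, and let $\mathfrak z$ be the center of its Lie algebra. We use two standard facts; see \cite{D01,Ma}.

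\begin{enumerate}
\item[(L)] The linearization of $\Scal$ at $\om_0$ is a negative multiple of the self-adjoint elliptic operator $(\bar\partial\nabla^{1,0})^*\bar\partial\nabla^{1,0}$. Its kernel on real $\cK$-invariant functions consists of the Hamiltonians $\vartheta_\xi$, $\xi\in\mathfrak z$. These include the constants.
\item[(B)] Let $m>0$ be a smooth function. Let $s_i$ be an orthonormal basis of $H^0(L^k)$ for the metric $(h_0e^{-\vp})^k$ and the measure $m\,\om_\vp^n/n!$. Then $k^{-n}m\sum|s_i|^2$ has an asymptotic expansion in $1/k$ in $C^\infty$. Its coefficients are universal expressions in the curvatures of $\om_\vp$ and $m$ and their derivatives. It begins with $1+k^{-1}\big(\frac12\Scal-\tr_{\om_\vp}dd^c\log m\big)$. It is uniform when $(\vp,m)$ stays in a bounded subset of $C^\infty$ with $\om_\vp$ and $m$ bounded below \cite[Theorems 4.1.1 and 4.1.2]{MM}.
\end{enumerate}

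Let $D_k(\vp)$ be the functional of $\Phi_j$ for the bundle $L^k$ and the potential $k\vp$. Expanding $\Phi_j$ gives
\begin{equation}\label{Dk}
D_k=\sum_{i=0}^p(-1)^i\binom{n-i}{p-i}k^{n+1-i}D_{x^{n+1-i}c_i(\cT)} .
\end{equation}
Put $\kappa_0=(n+1)\binom np$ and $b=\frac{p}{n(n+1)}$. By \eqref{var} and integration by parts,
\begin{equation}\label{mk}
\dot D_k=\kappa_0k^{n+1}\int_X\dot\vp\;m_k(\vp)\,\om_\vp^n,\qquad m_k(\vp)=1-\frac bk\Scal(\om_\vp)+\cdots .
\end{equation}
Here $m_k$ is a polynomial in $1/k$ whose coefficients are local curvature expressions. Apply (B) with $m=m_k(\vp)$, and write $\rho_k(\vp)=\sum|s_i|^2$. We obtain a full expansion
\begin{equation}\label{rho}
k^{-n}\rho_k(\vp)\sim1+\frac1k\Big(\frac12+b\Big)\Scal(\om_\vp)+\cdots .
\end{equation}
Give $V_k$ the Hermitian structure dual to this inner product, and put $f(\sigma)=\log\|\sigma\cdot\Delta_{j,k}\|_0^2$. Stability does not depend on the choice of Hermitian structure.

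\begin{lemma}\label{approx}
For every $q\ge1$ there is a $\cK$-invariant potential $\vp=\sum_{i=1}^{q-1}k^{-i}\vp_i$, with $\vp_i$ independent of $k$, such that
\begin{equation}\label{ind}
\rho_k(\vp)=c_k\big(1+k^{-q-1}\varepsilon+O(k^{-q-2})\big)\quad\text{in }C^\infty .
\end{equation}
Here $c_k\sim k^n$ is a constant, and $\varepsilon$ is an invariant function independent of $k$ with $\int\varepsilon\,\om_0^n=0$. Moreover, for traceless Hermitian $A$,
\begin{equation}\label{grad}
\frac d{dt}\Big|_{t=0}f(e^{tA})=-2\kappa_0k^{n-q-1}\Big(\int_Xu_A\,\varepsilon\,\om_0^n+O(k^{-1})\|A\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
We first deduce \eqref{grad} from \eqref{ind}. The Fubini--Study metric of $V_k$ corresponds, up to a constant, to the potential
\[
\psi=\vp+k^{-1}\log(\rho_k/c_k)=\vp+O(k^{-q-2}).
\]
By Theorem \ref{main} and \eqref{mk}, the derivative in \eqref{grad} is $2\kappa_0k^n\int u_A\,m_k(\psi)\,\om_\psi^n$. Orthonormality gives $\int u_A\,\rho_k\,m_k(\vp)\,\om_\vp^n=n!\tr A=0$. Divide this by $c_k$ and subtract. Since $|u_A|\le\|A\|$, we get \eqref{grad}.

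We prove \eqref{ind} by induction. For $q=1$ it follows from \eqref{rho} with $\vp=0$. Assume it for $q$. An element $\xi\in\mathfrak z$ acts on $V_k$ as $\sqrt{-1}Z_\xi$ with $Z_\xi$ Hermitian. The function $u_{Z_\xi}/k$ is the Hamiltonian of $\xi$ for the potential $\psi$, so it equals $\vartheta_\xi+O(k^{-1})$. Each eigenvalue of $Z_\xi$ is the value of $u_{Z_\xi}$ at a point where a corresponding eigensection has maximal length. Hence $\|Z_\xi\|\le Ck$.

Let $A$ be the traceless part of $Z_\xi/k$. Since $k\in\mathcal S$, the function $f(e^{tA})$ is constant. Letting $k\to\infty$ in \eqref{grad} gives $\int\vartheta_\xi\,\varepsilon\,\om_0^n=0$. By (L) there is an invariant $\vp_q$ on which the linearization of $(\frac12+b)\Scal$ takes the value $-\varepsilon$. By \eqref{rho}, adding $k^{-q}\vp_q$ to $\vp$ removes the term of order $k^{-q-1}$. The mean value of the next term is absorbed in $c_k$.
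\end{proof}

\subsection{A lower bound for the Hessian}
Cauchy's estimates on balls of radius $1/k$ bound the derivatives of the $s_i$ by powers of $k$. Also $\dim V_k=O(k^n)$, and $\rho_k/c_k\to1$ smoothly. So there is an integer $r\geq1$, independent of $q$, such that $\|u_M\|_{C^6(X)}\le Ck^{r-1}\|M\|$ for all Hermitian $M$. Fix $q=n+r+2$ in Lemma \ref{approx}.

Let $\|A\|=1$ and $0\le t\le k^{-r}$. The potential of $e^{tA}$ is $\log(1+u_M)$ with $M=e^{2tA}-1$. Hence the Fubini--Study form on $X_t=e^{tA}X$ is $k\om'$, where $\om'\to\om_0$ in $C^4$ uniformly in $A$ and $t$. In particular the curvature of $X_t$ is $O(1/k)$. By the Gauss equation, $\II^*\II$ tends to a fixed positive multiple of the identity of $\mathrm{Sym}^2V_1$. Therefore
\begin{equation}\label{II}
|\II|\le C\quad\text{and}\quad\mathbb E|P|^2\ge c\quad\text{on }X_t .
\end{equation}

Let $\mathfrak q$ be the space of Hermitian matrices which commute with $\cK$ and are Hilbert--Schmidt orthogonal to all the $Z_\xi$. These matrices are traceless.

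\begin{lemma}\label{gap}
If $A\in\mathfrak q$, $\|A\|=1$ and $0\le t\le k^{-r}$, then $\frac{d^2}{dt^2}f(e^{tA})\ge ck^{-2}$.
\end{lemma}

\begin{proof}
All norms and integrals refer to the Fubini--Study metric on $X_t$. By Proposition \ref{hess} and \eqref{II}, it suffices to show that $\int|v|^2\ge ck^{-2}$.

The metric $\om'$ is $\cK$-invariant, and the functions $u_{Z_\xi}$ lie in the kernel of $\bar\partial\nabla^{1,0}$. By (L) and continuity of eigenvalues they form the whole kernel on real invariant functions, and the next eigenvalue for $\om'$ is bounded below. Choose $A'=A-Z_\xi$ so that $u=u_{A'}$ is orthogonal to this kernel. Then $A'$ has the same normal field $v$ as $A$. Rescaling from $\om'$ to $k\om'$ gives
\[
\int\big(u^2+|\nabla^{1,0}u|^2\big)\le Ck^2\int|\bar\partial\nabla^{1,0}u|^2 .
\]
The holomorphic vector field of $A'$ has tangential part $\nabla^{1,0}u$ and normal part $v$. Thus $|\bar\partial\nabla^{1,0}u|\le|\II|\,|v|\le C|v|$. Decomposing $A'z$ along $V_0\oplus V_1\oplus V_2$, we conclude that
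\[
\int_{X_t}\frac{|A'z|^2}{|z|^2}\le Ck^2\int_{X_t}|v|^2 .
\]
It remains to bound the left side from below. The matrix $A'$ commutes with $e^{tA}$, and $\|e^{\pm tA}\|\le 3$. The volume form is at least $ck^nm_k(\vp)\,\om_\vp^n$, and $\rho_k\le Ck^n$. By orthonormality of the $s_i$, the left side is at least $c\tr A'^2\ge c\tr A^2\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{stab} a)}
For $A\in\mathfrak q$ with $\|A\|=1$ and $t=k^{-r}$, formula \eqref{grad} and Lemma \ref{gap} give
\[
f(e^{tA})-f(e)\ge\tfrac c2k^{-2r-2}-Ck^{-2r-3}>0 .
\]
So $f\circ\exp$ has a local minimum on $\mathfrak q$ at some $A_0$ with $\|A_0\|<k^{-r}$.

The traceless parts of the $Z_\xi$ commute with $\mathfrak q$, and their exponentials fix $\Delta_{j,k}$. Hence $A_0$ is a critical point of $f\circ\exp$ on the space of all traceless Hermitian matrices commuting with $\cK$. On all traceless Hermitian matrices, $f\circ\exp$ is invariant under conjugation by $\cK$. Its gradient at $A_0$ therefore commutes with $\cK$, and so vanishes. Thus $\sigma_0=e^{A_0}$ is a critical point of $f$.

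Put $X'=\sigma_0X$ and $\Delta'=\sigma_0\cdot\Delta_{j,k}$. Suppose that $A$ is traceless Hermitian and that $e^{tA}\cdot\Delta'$ stays bounded as $t\to+\infty$. The convex function $\log\|e^{tA}\cdot\Delta'\|_0^2$ has zero derivative at $0$, so it is constant for $t\ge0$. Proposition \ref{hess} and \eqref{II} force $v=0$ on $X'$. So $e^{tA}$ preserves $X'$ and multiplies $\Delta'$ by a positive scalar, which must be $1$.

If the orbit of $\Delta'$ were not closed, the Hilbert--Mumford criterion \cite{Bi} would give a one parameter subgroup along which $\Delta'$ has a limit outside its orbit. After conjugation within its parabolic subgroup, we may assume that it has a Hermitian generator. This contradicts the previous paragraph, so $\Delta_{j,k}$ is polystable.

If $\mathrm{Aut}(X,L)/\C^*$ is finite, then $v\not\equiv0$ for every $A\ne0$. The critical point is then nondegenerate. By convexity $f$ is proper, and $\Delta_{j,k}$ is stable. \qed

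\subsection{Proof of Theorem \ref{stab} b)}
Take an ample test configuration. After replacing $L$ by a power, it is induced by a one parameter subgroup $\lambda$ of $GL(V)$, where $V=V_1=H^0(X,L)^\vee$. Put $\vp_t=\vp_{\lambda(t)}$. By the \emph{slope} of a function of $t$ we mean its coefficient of $\log|t|^{-2}$ as $t\to0$. Each $D_\Phi(\vp_t)$ has a slope, by Corollary \ref{cor2}.

For large $k$ we have $V_k\subset\mathrm{Sym}^kV$. The Hermitian form $|\lambda(t)\,\cdot\,|^2$ restricted to $V_k$ has Fubini--Study potential $k\vp_t$. Let $\delta_k(t)$ be the logarithm of its determinant. The slope of $\delta_k$ is the Hilbert weight $W_k$. Write
\[
\frac{W_k}{k\dim V_k}=F_0+\frac{F_1}k+O(k^{-2}).
\]
The Donaldson--Futaki invariant is $\mathrm{DF}=-2F_1$. By \cite{BHJ1,BHJ2}, the slope of $D_{x^{n+1}}$ is $(n+1)dF_0$, and the slope $M$ of the K-energy satisfies $M\le\mathrm{DF}$. Adding a multiple of $\log|t|^2$ to $\vp_t$, we arrange that $F_0=0$.

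Rescale the Hermitian form on $V_k$ to have determinant one. Semistability and Theorem \ref{main} show that
\[
D_k\Big(\vp_t-\frac{\delta_k(t)}{k\dim V_k}\Big)
\]
is bounded below in $t$. By \eqref{mab}, \eqref{Dk} and \eqref{mk}, its slope is
\[
\kappa_0\,d\,k^n\big(bM+\tfrac12\mathrm{DF}\big)+O(k^{n-1}).
\]
Letting $k\to\infty$ gives $(b+\frac12)\mathrm{DF}\ge bM+\frac12\mathrm{DF}\ge0$. \qed

\section{Further Remarks}

The argument of section 6 applies to a map from $Y$ to any flag manifold of $V$, for instance to the higher osculating flags of $X$. Proposition \ref{closed} may then fail. The term $\int_Y(\sigma\gamma)^*\beta$ is still bounded, because $\pm\beta$ is dominated by a multiple of a power of a K\"ahler form. So \eqref{formula} holds in that generality up to $O(1)$.

Theorem \ref{stab} is proved only for the associated hypersurfaces. For the other Schubert discriminants, convexity follows from Corollary \ref{cor2}, but we have not established the analogue of Proposition \ref{hess}. We also do not claim that asymptotic stability of the dual variety implies the existence of a metric of constant scalar curvature.

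\end{document}
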